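\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ps}{\mathbf{P}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\title[Nodal complete intersections with defect]{A short proof of the bound for nodal complete intersection threefolds with defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kloosterman's lower bound $\sum_{i\leq j}(d_i-1)(d_j-1)$ for the number of nodes of a complete intersection threefold in $\Ps^{3+c}$ that has defect but no induced defect. The proof applies when $c=2$ or $\sum_{i<c}(d_i-1)<d_c-1$, which includes all multidegrees of the original theorem.
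\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset \Ps^{3+c}$ be a complex complete intersection threefold of multidegree $(d_1,\dots,d_c)$, with $d_1\leq\dots\leq d_c$, whose only singularities are nodes. One says that $X$ has \emph{defect} if $h^4(X)>h^2(X)$ or, equivalently, if some Weil divisor on $X$ is not Cartier. This note is about the number of nodes that defect requires.

For hypersurfaces the answer is $(d_1-1)^2$, by a theorem of Cheltsov \cite{Chel}. For $c=2$, Kosta \cite{Kosta} obtained the lower bound $(d_1+d_2-2)(d_2-1)$ when the hypersurface of degree $d_1$ is smooth. Cynk and Rams \cite{CynkRams} treated defect caused by a smooth complete intersection surface. Under a nondegeneracy condition, and with three exceptional multidegrees, they found the bound $\sum_{i\leq j}(d_i-1)(d_j-1)$, and they conjectured it for arbitrary surfaces.

Some nondegeneracy condition is necessary, and we use the one introduced by Kloosterman \cite{KloCI}. The threefold $X$ is \emph{without induced defect} if, for all equations $f_1,\dots,f_c$ of $X$ with $\deg f_i=d_i$, the fourfold $Y=V(f_1,\dots,f_{c-1})$ satisfies $h^4(Y\cap H)=h^2(Y\cap H)$ for a general hyperplane $H$. (This is the definition from the introduction of \cite{KloCI}. The version in Section 5 of that paper implies it.) Kloosterman proved the bound of Cynk and Rams for such $X$ when $c=2$ or $\sum_{i<c}d_i<d_c$. We reprove his theorem in the following slightly stronger form.

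\begin{theorem}\label{thmMain}
Let $X\subset\Ps^{3+c}$ be a nodal complete intersection threefold of multidegree $(d_1,\dots,d_c)$, where $c=2$ or $\sum_{i<c}(d_i-1)<d_c-1$. If $X$ has defect and is without induced defect, then
\[ \#X_{\sing}\geq \sum_{i\leq j}(d_i-1)(d_j-1).\]
\end{theorem}

Linear equations can be eliminated without affecting the hypotheses or the bound, so we assume $d_1\geq 2$ from now on. The statement then splits into Theorems~\ref{thmUneq} and~\ref{thmEq}. These also show that equality forces $X$ to contain a plane, except possibly in multidegrees $(2,2)$, $(3,3)$ and $(4,4)$.

The proof in \cite{KloCI} passes to a hypersurface in a projective bundle and estimates the Hilbert function of a filtered module. It relies on results of Di Gennaro--Franco, Kim and Otwinowska on Noether--Lefschetz loci, followed by a long case analysis. We need none of these. Our proof has three steps.
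\begin{enumerate}
\item The nodes of $X$ at which $Y$ is smooth fail to impose independent conditions on $|\omega_X(d_c)|$. We choose a minimal set $Z$ of nodes with this property.
\item If $Z$ lies in a plane, then $X$ contains this plane. A plane in $X$ carries exactly the required number of nodes.
\item If $Z$ does not lie in a plane, then one estimate for Gorenstein Hilbert functions shows that $Z$ is large.
\end{enumerate}
The last estimate suffices outside the three multidegrees just listed. There we obtain the missing nodes by repeating the first step with another $Y$.

Several ideas come from earlier work. The use of a Gorenstein quotient of the coordinate ring of a minimal set of nodes is taken from Kloosterman's treatment of hypersurfaces \cite{KloNod}, which builds on Green \cite{Green}. Part (1) of Lemma~\ref{lemGor} is essentially proved there. Estimates like part (2) occur in \cite{Voisin,KloNod,Kvitko}; here we deduce (2) from (1). For smooth $Y$ the first step follows from Cynk \cite{CynkHS}, and exact formulas for the defect are given in \cite{KloCI,CynkCI}. Our proof of this step uses local cohomology at the nodes in the spirit of Friedman \cite{Friedman}, and a Lefschetz argument close to the theorem of Ravindra and Srinivas on class groups \cite{RS}. Determinants made from Jacobian columns and one further vector, which we use in the second step, also appear in \cite[Section 6]{KloCI}.

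Section~\ref{secMac} contains the estimate for Hilbert functions, and Section~\ref{secCirc} applies it to finite sets. Section~\ref{secNod} deals with planes and Section~\ref{secInd} with the first step. The nodes are counted in Section~\ref{secMain}.

\section{Macaulay's and Gotzmann's results}\label{secMac}
For a homogeneous ideal $I$ of $S=\C[x_0,\dots,x_n]$ we write $h_I(k)=\dim(S/I)_k$. We need Macaulay's growth bound and Gotzmann's persistence theorem only in the following range.

\begin{theorem}[{Macaulay \cite{Mac}, Gotzmann \cite{Gotz}}]\label{thmMG}
Let $V\subset S_k$ be a subspace of codimension $q$, with $1\leq q\leq 2k$. Put $\epsilon=0$ if $q\leq k$ and $\epsilon=1$ otherwise. Then $S_1V$ has codimension at most $q+\epsilon$ in $S_{k+1}$. If equality holds, then $S_jV$ has codimension $q+j\epsilon$ for all $j\geq 0$. In that case the base locus of $V$ is nonempty, and it contains a line if $\epsilon=1$.
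\end{theorem}

If $S/I$ is Artinian Gorenstein of socle degree $s$, then $h_I(k)=h_I(s-k)>0$ for $0\leq k\leq s$. Moreover, for a linear form $z\notin I$ the ring $S/(I:z)$ is Artinian Gorenstein of socle degree $s-1$.

\begin{lemma}\label{lemGor}
Let $1\leq b\leq t$ and $m=\min(t,2b-2)$. Suppose that $S/I$ is Artinian Gorenstein of socle degree $t+b-2$ and that $I_t$ is base point free. Then for $0\leq k\leq t-1$ we have
\begin{enumerate}
\item $h_I(k)\geq \min(k+1,b)$;
\item $h_I(k)\geq \min(2k+1,m)$, provided that $h_I(1)\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $b=1$, so let $b\geq 2$. We prove first (1) and then (2) by the same argument. Write $h=h_I$, let $\rho(k)$ be the asserted bound, and call $k$ \emph{bad} if $h(k)<\rho(k)$. We claim that
\begin{equation}\label{eqBad}
h(k+1)\leq h(k)\quad\text{for every bad $k$ with $0\leq k\leq t-2$.}
\end{equation}
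In case (1) this is Macaulay's bound. If it fails in case (2), then the base locus of $I_k$ contains a line, by Theorem~\ref{thmMG}. Since $h(1)\geq 3$, some linear form $z\notin I$ vanishes on this line. Part (1), applied to $(I:z)$ with $b-1$ in place of $b$, gives
\begin{align*}
h(k)&=h_{(I,z)}(k)+h_{(I:z)}(k-1)\\
&\geq (k+1)+\min(k,b-1)\geq\min(2k+1,2b).
\end{align*}
So $k$ is not bad, and \eqref{eqBad} follows.

Suppose that some $k\leq t-1$ is bad. As $\rho$ is nondecreasing, \eqref{eqBad} shows that $t-1$ is bad. Thus $h(t-1)<\rho(t-1)\leq t$. Since $I_t$ is base point free, Theorem~\ref{thmMG} gives $h(t)<h(t-1)$. By symmetry,
\[ h(b-2)<h(b-1)=h(t-1)\leq \rho(t-1)-1\leq\rho(b-2).\]
Hence $b-2$ is bad and violates \eqref{eqBad}.
\end{proof}

\section{Circuits}\label{secCirc}
\begin{definition}
Let $Z\subset\Ps^n$ be a finite set, with a coordinate vector chosen for each point. A \emph{relation of degree $k$} on $Z$ is a vector $(\lambda_p)\in\C^Z$ such that $\sum\lambda_pu(p)=0$ for all $u\in S_k$. We call $Z$ \emph{$k$-dependent} if it has a nonzero relation of degree $k$. A minimal $k$-dependent set is a \emph{$k$-circuit}.
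\end{definition}

A $k$-dependent set has at least $k+2$ points and is $j$-dependent for all $j\leq k$. On a $k$-circuit $Z$ the nonzero relation $(\lambda_p)$ is unique up to a scalar, and no $\lambda_p$ is zero. If a form $w$ does not vanish on all of this circuit, then the vector $(\lambda_pw(p))$ shows that
\begin{equation}\label{eqRemove}
Z\setminus V(w)\text{ is $(k-\deg w)$-dependent.}
\end{equation}
We write $h_Z=h_{I(Z)}$ and $\Delta h_Z(k)=h_Z(k)-h_Z(k-1)$, so that $\#Z=\sum_k\Delta h_Z(k)$.

\begin{proposition}\label{prpCirc}
Let $2\leq b\leq t$, and put $\tau=t+b-3$ and $m=\min(t,2b-2)$. Let $Z$ be a $\tau$-circuit such that $I(Z)_t$ has finitely many base points.
\begin{enumerate}
\item No plane curve of degree less than $b$ contains $Z$.
\item If no plane contains $Z$, then $\Delta h_Z(k)\geq\min(2k+1,m)$ for $0\leq k\leq t-1$, and
\[ \#Z\geq tb+\tfrac12t(m-2),\qquad \#Z\geq 3\tau+2.\]
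\end{enumerate}
\end{proposition}

\begin{proof}
Choose a linear form $\ell$ that vanishes at no base point of $I(Z)_t$, and scale the points of $Z$ so that $\ell(p)=1$. Let $(\lambda_p)$ be the relation of degree $\tau$ and put $s=\tau+1$. Define a functional $\phi$ on $S_s$ and an ideal $I$ by
\[ \phi(u)=\sum_{p\in Z}\lambda_pu(p),\qquad I_k=\{u\in S_k\mid \phi(uS_{s-k})=0\}.\]
Then $I$ contains $\ell$ and $I(Z)$. Hence $I_t$ is base point free and $\Delta h_Z=h_{(I(Z),\ell)}\geq h_I$.

A linear form $z$ lies in $I$ if and only if $(\lambda_pz(p))$ is a relation of degree $\tau$, that is, if and only if $z$ is constant on $Z$. Therefore $h_I(1)=h_Z(1)-1$ is the dimension of the projective span of $Z$. In particular $\phi\neq0$, so $S/I$ is Artinian Gorenstein of socle degree $s=t+b-2$, and Lemma~\ref{lemGor} applies.

If $Z$ lies on a plane curve of degree $r$, then $\Delta h_Z(k)\leq r$ for all $k$. Since $h_I(b-1)\geq b$, this proves (1).

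In (2) we have $h_I(1)\geq 3$, which gives the bound for $\Delta h_Z$. Using the symmetry of $h_I$ and $s/2\leq t-1$, we find
\[ \#Z\geq (s+1)m-2\sum_{k\geq0}\max(0,m-2k-1)\geq (t+b-1)m-\tfrac12m^2.\]
The right hand side equals $tb+\frac12t(m-2)$ both for $m=t$ and for $m=2b-2$. Finally, $h_I(\tau)=h_I(1)\geq3$, so Macaulay's bound forces $h_I(k)\geq3$ for $1\leq k\leq\tau$. Thus $\#Z\geq3\tau+2$.
\end{proof}

For sets in a plane we use two classical facts. The first is a form of the Cayley--Bacharach theorem.

\begin{lemma}\label{lemGcd}
Let $Z\subset\Ps^2$ be a $\tau$-circuit, and let $u,v$ be nonzero forms vanishing on $Z$ with $\deg u+\deg v\leq\tau+3$. If equality holds, assume that the scheme $V(u,v)$ has a nonzero tangent space at each point of $Z$. Then $\gcd(u,v)$ vanishes on $Z$.
\end{lemma}

\begin{proof}
A zero-dimensional complete intersection of type $(n_1,n_2)$ in $\Ps^2$ imposes independent conditions on forms of degree $n_1+n_2-2$, and each proper subscheme does so in degree $n_1+n_2-3$ \cite[Theorem CB7]{EGH}. Let $g=\gcd(u,v)$ have degree $j$, and suppose that $Z\setminus V(g)$ is nonempty. This set is a subscheme of the complete intersection $V(u/g,v/g)$, and it is a proper subscheme if $\deg u+\deg v=\tau+3$. So it is not $(\tau-2j)$-dependent, which contradicts \eqref{eqRemove}.
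\end{proof}

\begin{lemma}\label{lemAdj}
The singular points of a reduced plane curve $G$ of degree $r\geq2$ are not $(r-2)$-dependent.
\end{lemma}

\begin{proof}
Let $\nu:\tilde G\to G$ be the normalization. The conductor $\mathfrak c\subset\cO_G$ vanishes exactly at the singular points, and $\mathfrak c(r-3)\cong\nu_*\omega_{\tilde G}$. Hence $H^1(\mathfrak c(r-2))=H^1(\omega_{\tilde G}\otimes\nu^*\cO(1))=0$, so the forms of degree $r-2$ surject onto $\cO_G/\mathfrak c$.
\end{proof}

\section{Nodal complete intersections and planes}\label{secNod}
\begin{notation}
In the rest of the paper $X=V(f_1,\dots,f_c)\subset\Ps^{3+c}$ is a nodal complete intersection with $\deg f_i=d_i$ and $2\leq d_1\leq\dots\leq d_c$. Its Jacobian matrix $J=(\partial f_i/\partial x_j)$ has $c$ rows. We put
\[ a=\sum_{i<c}(d_i-1),\qquad b=d_c-1,\qquad t=a+b,\qquad \tau=t+b-3,\]
and we assume that $c=2$ or $a<b$. In both cases $a\leq b$. By adjunction $\omega_X(d_c)=\cO_X(\tau)$. The bound to be proved is
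\begin{equation}\label{eqN}
N:=\sum_{i\leq j}(d_i-1)(d_j-1)=tb+\sum_{i\leq j<c}(d_i-1)(d_j-1)\leq tb+a^2.
\end{equation}
\end{notation}

Near a node $p$, the threefold $X$ is defined analytically by $c-1$ coordinates and a nondegenerate quadratic form in the other four. Hence the cokernel of $J$ over $\cO_{X,p}$ has length one. It follows that the maximal minors of $J$ generate the maximal ideal of $\cO_{X,p}$, and that the image of $J$ is
\begin{equation}\label{eqImage}
\Big\{(u_1,\dots,u_c)\in\cO_{X,p}^c \;\Big|\; \sum y_iu_i(p)=0\Big\},
\end{equation}
where $(y_1,\dots,y_c)$ spans the left kernel of $J(p)$.

The maximal minors of $J$ have degree $t$. If $c\geq2$ then all $d_i\leq t$, and if $c=1$ then the minors alone define $X_{\sing}$. So $X_{\sing}$ is cut out by forms of degree $t$. In particular, for $b\geq 2$ Proposition~\ref{prpCirc} applies to every $\tau$-circuit of nodes.

The next lemma is a special case of \cite[Proposition 2.4]{CynkRams}.

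\begin{lemma}\label{lemPlane}
A plane $\Pi\subset X$ contains exactly $N$ nodes of $X$.
\end{lemma}

\begin{proof}
Take $\Pi=V(x_0,\dots,x_c)$. Only the first $c+1$ columns of $J|_\Pi$ can be nonzero, and they define a map $\cO_\Pi^{c+1}\to F=\bigoplus\cO_\Pi(d_i-1)$. By the above, its degeneracy scheme is the reduced set $\Pi\cap X_{\sing}$. The expected codimension is two, so by Porteous' formula \cite[Theorem 14.4]{Fulton} this set has $c_1(F)^2-c_2(F)=N$ points.
\end{proof}

\begin{proposition}\label{prpPlanar}
Let $b\geq2$. If a plane $\Pi$ contains a $\tau$-circuit $Z\subset X_{\sing}$, then $\Pi\subset X$.
\end{proposition}

\begin{proof}
Suppose that the restrictions $\bar f_i=f_i|_\Pi$ are not all zero. We first show that their greatest common divisor vanishes on $Z$. This is clear if only one of them is nonzero. That is the case when $c\geq3$, by Proposition~\ref{prpCirc}(1), because then $d_i\leq a<b$ for $i<c$. If $c=2$ and both are nonzero, then Lemma~\ref{lemGcd} applies, since $d_1+d_2=t+2\leq\tau+3$ and $J$ has rank one on $Z$.

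Let $g$ be the squarefree part of this common divisor, and let $G\subset\Pi\cap X$ be the curve it defines. Its degree $r$ is at least $b$, by Proposition~\ref{prpCirc}(1). Write $\bar f_i=k_ig$. The column $\mathbf k=(k_1,\dots,k_c)^T$ is nonzero and its entries have degree at most one, so its zero set is contained in a line. Let $w$ be a general linear combination of the determinants formed from $\mathbf k$ and $c-1$ columns of $J|_\Pi$. It has degree $t+1-r$.

The matrix $J$ has rank $c$ at all but finitely many points of $G$. Hence $w$ does not vanish identically on any component of $G$ on which $\mathbf k$ is not identically zero. Therefore
\begin{equation}\label{eqGcd}
\deg\gcd(g,w)\leq1.
\end{equation}

Let $p\in Z$ be a smooth point of $G$. Differentiating $\bar f_i=k_ig$ in a direction transverse to $G$ shows that $\mathbf k(p)$ lies in the column space of $J(p)$. This space has dimension $c-1$, so $w(p)=0$. Thus $Z\setminus V(w)$ consists of singular points of $G$. Since $\tau-\deg w=b+r-4\geq r-2$, this set is empty by \eqref{eqRemove} and Lemma~\ref{lemAdj}.

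So both $g$ and $w$ vanish on $Z$, and $\deg g+\deg w=t+1\leq\tau+2$. By Lemma~\ref{lemGcd} and \eqref{eqGcd} the set $Z$ lies on a line. This contradicts Proposition~\ref{prpCirc}(1).
\end{proof}

\section{Defect and induced defect}\label{secInd}
Singular cohomology is taken with rational coefficients. By the Lefschetz hyperplane theorem every complete intersection threefold, smooth or not, has $h^2=1$. We also need the version for open varieties.

\begin{theorem}[{Goresky--MacPherson \cite[Part II, Sections 1.1 and 5.1]{GM}}]\label{thmLef}
Let $W$ be a smooth connected variety and let $\pi:W\to\Ps^n$ be a morphism with finite fibers. For a general hyperplane $H$, the map $H^i(W)\to H^i(\pi^{-1}(H))$ is an isomorphism for $i\leq\dim W-2$.
\end{theorem}

Let $Y=V(f_1,\dots,f_{c-1})$. Denote the smooth loci of $X$ and $Y$ by $U$ and $Y^\circ$, so that $U\subset Y^\circ$. The nodes of $X$ fall into two sets,
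\[ \Sigma=X_{\sing}\cap Y^\circ,\qquad \Sigma'=X\cap Y_{\sing}.\]
Since $\Sigma'$ is finite we have $\dim Y_{\sing}\leq1$. Hence $Y$ is normal and $Y^\circ$ is connected.

\begin{lemma}\label{lemLink}
If $X$ has defect and is without induced defect, then some class in $H^2(U)$ is nonzero on the link of a point of $\Sigma$.
\end{lemma}

\begin{proof}
If $T$ is a projective threefold and $T^\circ$ is a smooth open subset with finite complement, then $h^2(T^\circ)=h^4_c(T^\circ)=h^4(T)$ by Poincar\'e duality. Our hypotheses and Theorem~\ref{thmLef} therefore give
\[ h^2(U)=h^4(X)\geq2,\qquad h^2(Y^\circ)=h^2(Y^\circ\cap H)=h^4(Y\cap H)=1.\]

Let $\Lambda$ be the space of forms of degree $d_c$ vanishing on $\Sigma'$. It contains $f_c$. It also contains all multiples of degree $d_c$ of the maximal minors of the Jacobian matrix of $Y$. These minors have degree $a<d_c$ and no common zero on $Y^\circ$, so $\Lambda$ defines an injective morphism on $Y^\circ$. Take a general $f'\in\Lambda$ close to $f_c$ and put $X'=Y\cap V(f')$. Then $X'\cap Y^\circ$ is smooth by Bertini's theorem, and $h^2(X'\cap Y^\circ)=1$ by Theorem~\ref{thmLef}.

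Remove small balls around the nodes from $X$. What remains is a deformation retract $X_0$ of $U$, and it is diffeomorphic to the part of $X'$ outside these balls. Inside each ball $X'$ is a small deformation of a node, so it is either the Milnor fiber or again a node. It is smooth near $\Sigma$. It is singular at each point of $\Sigma'$, because $Y$ is. Thus, up to homotopy, $X'\cap Y^\circ$ is obtained from $X_0$ by attaching Milnor fibers along the links of the points of $\Sigma$.

By the Mayer--Vietoris sequence, every class in $H^2(X_0)=H^2(U)$ that vanishes on these links extends to $X'\cap Y^\circ$. Such classes therefore form a space of dimension at most one, whereas $h^2(U)\geq 2$.
\end{proof}

\begin{proposition}\label{prpDep}
If $X$ has defect and is without induced defect, then $\Sigma$ is $\tau$-dependent.
\end{proposition}

\begin{proof}
Let $\tilde X$ be the blow-up of $X$ at its nodes. The exceptional quadrics have $h^1=0$, so $H^2(\tilde X)\to H^2(U)$ is surjective. Nodes are rational singularities, so $H^2(\cO_{\tilde X})=H^2(\cO_X)=0$. Hence $H^2(U)$ is spanned by divisor classes. By Lemma~\ref{lemLink} there is a divisor $P$ on $U$ whose class is nonzero on the link of some $q\in\Sigma$. Let $\alpha\in H^1(U,\Omega^1_U)$ be the first Chern class of $\cO_U(P)$.

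We claim that $\alpha$ is nonzero on every punctured neighborhood of $q$. Let $\hat B$ be a small resolution of a conical analytic neighborhood of $q$, with exceptional curve $C\cong\Ps^1$. As $\hat B$ deformation retracts onto $C$, the strict transform of $P$ has nonzero degree on $C$. So its class in $H^1(\hat B,\Omega^1)$ is nonzero. This group injects into $H^1(\hat B\setminus C,\Omega^1)$, because $C$ has codimension two. The claim follows.

Let $\beta\in H^2(U,\cO(-d_c))$ be the coboundary of $\alpha$ for the conormal sequence
\[ 0\longrightarrow\cO_U(-d_c)\xrightarrow{\;df_c\;}\Omega^1_Y|_U\longrightarrow\Omega^1_U\longrightarrow0.\]
For a node $p$ let $U_p\subset U$ be a punctured affine neighborhood of $p$, and let
\[ \beta_p\in H^2(U_p,\cO(-d_c))=H^3_p(\cO_X(-d_c))\]
be the restriction of $\beta$. These local classes have three properties.

(i) \emph{The class $\beta_q$ is nonzero.} The sheaf $\Omega^1_Y|_X$ is free at $q$, and $X$ has depth three. So $H^1(U_q,\Omega^1_Y|_U)=0$, and the coboundary map on $U_q$ is injective.

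(ii) \emph{Each $\beta_p$ is killed by the maximal ideal of $p$, and $\beta_p=0$ for $p\in\Sigma'$.} Suppose that $(0,\dots,0,u)$ lies in the image of $J$ at $p$. Then there is a local vector field $\xi$ on $\Ps^{3+c}$ such that, along $X$, we have $\xi f_i=0$ for $i<c$ and $\xi f_c=u$. Contraction with $\xi$ is a local map $\Omega^1_Y|_X\to\cO_X$ sending $df_c$ to $u$. As $\beta_p$ maps to zero in $H^2(U_p,\Omega^1_Y|_U)$, we get $u\beta_p=0$. By \eqref{eqImage} this applies whenever $y_cu(p)=0$, and $y_c=0$ for $p\in\Sigma'$.

(iii) \emph{The sum of the $\beta_p$ maps to zero in $H^3(X,\cO(-d_c))$.} This holds by the local cohomology sequence, since the $\beta_p$ come from one class on $U$.

As $X$ has depth three, the socle of $\bigoplus_{p\in\Sigma}H^3_p(\cO_X(-d_c))$ is $\Ext^3_X(\cO_\Sigma,\cO_X(-d_c))$. So (i)--(iii) show that the natural map
\[ \Ext^3_X(\cO_\Sigma,\cO_X(-d_c))\longrightarrow H^3(X,\cO_X(-d_c))\]
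is not injective. Its Serre dual, the evaluation map $H^0(\omega_X(d_c))\to H^0(\omega_X(d_c)|_\Sigma)$, is therefore not surjective. Since $\omega_X(d_c)=\cO_X(\tau)$, this is the assertion.
\end{proof}

\section{The number of nodes}\label{secMain}
Assume that $X$ has defect and is without induced defect. By Proposition~\ref{prpDep} we can fix a $\tau$-circuit $Z\subset X_{\sing}$. If $X$ contains a plane, then $\#X_{\sing}\geq N$ by Lemma~\ref{lemPlane}. If $X$ contains no plane and $b\geq2$, then no plane contains $Z$, by Proposition~\ref{prpPlanar}. In that case Proposition~\ref{prpCirc}(2) gives
\begin{equation}\label{eqCount}
\#Z\geq tb+\tfrac12t(m-2)\quad\text{and}\quad\#Z\geq3\tau+2,
\end{equation}
where $m=\min(t,2b-2)$.

\begin{theorem}\label{thmUneq}
If $a<b$, then $\#X_{\sing}\geq N$. Equality implies that $X$ contains a plane.
\end{theorem}

\begin{proof}
Suppose that $X$ contains no plane. Then $b\geq2$, since otherwise $X$ would be a quadric cone in $\Ps^4$. By \eqref{eqN} it suffices to show $\#Z>tb+a^2$. For $b\geq3$ this follows from the first bound in \eqref{eqCount}, because $t>2a$ and $m-2\geq\max(a,1)$. For $b=2$ we have $a\leq1$, and the second bound gives $\#Z\geq3a+5>tb+a^2$.
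\end{proof}

It remains to treat $a=b$, which means that $c=2$ and $d_1=d_2$.

\begin{theorem}\label{thmEq}
If $X$ has multidegree $(d,d)$, then $\#X_{\sing}\geq N=3(d-1)^2$. For $d\geq5$, equality implies that $X$ contains a plane.
\end{theorem}

\begin{proof}
Suppose again that $X$ contains no plane. Pick $p\in Z$. Some hypersurface in the pencil spanned by $f_1$ and $f_2$ is singular at $p$. Taking it as $Y$ in Proposition~\ref{prpDep}, we obtain a $\tau$-circuit $Z'$ of nodes with $p\notin Z'$. By the minimality of $Z$ we have $Z'\not\subset Z$, so
\[ \#X_{\sing}\geq\#Z+1.\]
For $d\geq5$, the first bound in \eqref{eqCount} gives $\#Z\geq4b(b-1)\geq3b^2=N$. For $d=3$, the second gives $\#Z\geq11=N-1$. For $d=2$ we have $\tau=0$ and $\#Z=2=N-1$. This settles all degrees except $d=4$.

Let $d=4$, so that $t=\tau=6$, $m=4$ and $N=27$. Suppose that $\#X_{\sing}\leq26$. Then $24\leq\#Z\leq25$, by \eqref{eqCount}. If $(\lambda_p)$ is the relation on $Z$, then the values of cubics form an isotropic subspace of $\C^Z$ for the nondegenerate quadratic form $\sum\lambda_pv_p^2$. Hence $h_Z(3)\leq12$. By Proposition~\ref{prpCirc}(2) the first four values of $\Delta h_Z$ are at least $1,3,4,4$, so they equal these numbers. Thus $Z$ spans a $\Ps^3$ and lies on a pencil of quadrics in it.

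This pencil has no fixed plane. Otherwise the points of $Z$ off that plane would be collinear and, by \eqref{eqRemove}, $5$-dependent. There would then be seven collinear nodes, although $X_{\sing}$ is cut out by sextics. So the base locus of the pencil is a curve $E$ of degree four. By B\'ezout's theorem $E$ contains at most $24$ nodes, and hence $E\cap X_{\sing}=Z$.

It follows that some quadric containing $E$ does not contain $Z'$. By \eqref{eqRemove} the points of $Z'$ off this quadric are $4$-dependent, so there are at least six of them. This gives $\#X_{\sing}\geq30$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Chel} I.~Cheltsov, \emph{Factorial threefold hypersurfaces}, J. Algebraic Geom. \textbf{19} (2010), 781--791.
\bibitem{CynkHS} S.~Cynk, \emph{Defect of a nodal hypersurface}, Manuscripta Math. \textbf{104} (2001), 325--331.
\bibitem{CynkCI} S.~Cynk, \emph{Defect formula for nodal complete intersection threefolds}, arXiv:1607.08106.
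\bibitem{CynkRams} S.~Cynk and S.~Rams, \emph{Non-factorial nodal complete intersection threefolds}, Commun. Contemp. Math. \textbf{15} (2013), 1250064; arXiv:1205.6655.
\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.
\bibitem{Friedman} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.
\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{Gotz} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.
\bibitem{Green} M.~Green, \emph{Components of maximal dimension in the Noether--Lefschetz locus}, J. Differential Geom. \textbf{29} (1989), 295--302.
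\bibitem{KloNod} R.~Kloosterman, \emph{Maximal families of nodal varieties with defect}, arXiv:1310.0227.
\bibitem{KloCI} R.~Kloosterman, \emph{Nodal complete intersection threefold with defect}, arXiv:1503.05420.
\bibitem{Kosta} D.~Kosta, \emph{Factoriality of complete intersections in $\Ps^5$}, Tr. Mat. Inst. Steklova \textbf{264} (2009), 109--115.
\bibitem{Kvitko} K.~Kvitko, \emph{Ciliberto--Di Gennaro conjecture for sextic hypersurfaces}, arXiv:2505.06742.
\bibitem{Mac} F.~S.~Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) \textbf{26} (1927), 531--555.
\bibitem{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.
\bibitem{Voisin} C.~Voisin, \emph{Composantes de petite codimension du lieu de Noether--Lefschetz}, Comment. Math. Helv. \textbf{64} (1989), 515--526.
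\end{thebibliography}

\end{document}
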